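# Probability Distribution of the Energy Fluctuations Generated by Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract**

*We determine the super-horizon probability distribution of the quantum energy density of a free, minimally coupled scalar field of arbitrary mass $m\ge0$ in the Bunch–Davies state. The energy density operator is averaged over a fixed time window and over a spatial region of size $L\gg H^{-1}$. No classical approximation is made. For $0<m^2<27H^2/16$ the distribution tends to an explicit Rosenblatt law, which reduces to the $\chi^2$-distribution of Müller and Schmid only as $m\to0$. For $m^2\ge 27H^2/16$, and also for $m=0$, it tends to a Gaussian. In each Gaussian case we find the exact order in $L$ of the deviation from the limit. The main tool is a general inequality: the vacuum distribution of a classically non-negative quadratic boson operator differs from a Gaussian by at most $9/2$ times its skewness. For $m=0$ and $m^2>27H^2/16$ we also obtain the super-horizon power spectrum in closed form. It is white in space and thermal in frequency, with temperature $H/2\pi$.*

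## 1. Introduction and Conclusions

A scalar field with $\langle\Phi\rangle=0$ acquires energy fluctuations during inflation. Since the energy density $\rho$ is quadratic in $\Phi$, its statistics are not fixed by its power spectrum.

Müller and Schmid [1] computed the two-point function of $\rho$ for $m=0$ and $m\ll H$. They argued that $\rho$, being the square of a Gaussian field, has a $\chi^2$-distribution. The two-point function has since been found for all masses [2], and its spectral decomposition is known for general quantum field theories [3]. Higher correlations of $\rho$ are usually obtained by replacing $\Phi$ with a classical random field [4,5]. The distribution of the quantum operator itself has been studied mainly in flat space [6,7]. There it has a heavy tail, its moments grow too fast for the standard uniqueness criteria, and it disagrees with the classical replacement [5].

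In this paper we determine the distribution of the quantum operator on super-horizon scales, for every mass. We set $H=1$ and consider

$$
\rho_L=\int dt\,d^3x\; f(t)\,L^{-3}g(\vec x/L)\,\mathrm N[\rho(t,\vec x)] . \tag{1.1}
$$

The windows $f,g\ge0$ are arbitrary smooth functions with compact support and unit integral. N denotes normal ordering in the Bunch–Davies state [8]. We write

$$
\nu=\sqrt{9/4-m^2},\qquad \Delta=3/2-\nu,\qquad \sigma_L^2=\langle\rho_L^2\rangle,\qquad \gamma_L=\langle\rho_L^3\rangle/\sigma_L^3 .
$$

We measure non-Gaussianity by $d_L=\sup_x|\mathrm{Prob}(\rho_L\le x\sigma_L)-\mathcal N(x)|$, where $\mathcal N$ is the standard Gaussian distribution function.

Our *main result* is the following classification for $L\to\infty$. All orders are exact, i.e. they hold as upper and as lower bounds.

| mass | $\sigma_L^2$ | limit of $\rho_L/\sigma_L$ | $d_L$ |
|---|---|---|---|
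| $m=0$ | $L^{-3}$ | Gaussian | $L^{-3/2}\log L$ |
| $0<m^2<27/16$ | $L^{-4\Delta}$ | Rosenblatt | $1$ |
| $m^2=27/16$ | $L^{-3}\log L$ | Gaussian | $(\log L)^{-3/2}$ |
| $27/16<m^2<2$ | $L^{-3}$ | Gaussian | $L^{9/2-6\Delta}$ |
| $m^2=2$ | $L^{-3}$ | Gaussian | $L^{-3/2}\log L$ |
| $m^2>2$ | $L^{-3}$ | Gaussian | $L^{-3/2}$ |

The derivation does not reconstruct the distribution from its moments. It rests on a bound for the characteristic function of the operator, which gives

$$
d_L\le\tfrac92\,\gamma_L \tag{1.2}
$$

for all $m$, $f$, $g$ and $L$. The proof of (1.2) uses only that the operator is quadratic and classically non-negative. It needs no symmetry and no decay of correlations.

For *massless scalars* the super-horizon average is therefore asymptotically Gaussian and not $\chi^2$-distributed. The power spectrum at zero wave number is given by eqs. (4.8) and (4.9), which also cover all $m^2>27/16$.

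For *scalars with* $0<m^2<27/16$ we obtain, in distribution,

$$
L^{2\Delta}\rho_L\;\longrightarrow\;\frac D2\sum_j\lambda_j\,(X_j^2-1),\qquad
D=\frac{3\,\Gamma(1+\Delta)\,\Gamma(\frac32-\Delta)}{4\pi^{5/2}}\int dt\,f(t)\,e^{-2\Delta t}. \tag{1.3}
$$

The $X_j$ are independent standard Gaussians, and the $\lambda_j$ are the eigenvalues of the kernel $\sqrt{g(\vec x)}\,|\vec x-\vec y|^{-2\Delta}\sqrt{g(\vec y)}$. This is a law of Rosenblatt type. It is never exactly a $\chi^2$-distribution, but it tends to $\frac{3}{16\pi^2}(X^2-1)$ as $m\to0$. In this sense the statement of ref. [1] holds for light fields. The discontinuity at $m=0$, known for the two-point function [1,2], thus extends to the shape of the distribution.

These results have classical counterparts. The change from Gaussian to Rosenblatt statistics for squares of classical Gaussian fields is due to refs. [9]. Rates of convergence with analogous exponents, and their control by the third moment, appear in refs. [10]. Those theorems do not apply to (1.1), because the fields at different times inside the window do not commute. Quantum Berry–Esseen bounds are known for local Hamiltonians on a lattice, in states with decaying correlations [11]. To our knowledge the inequality (1.2) and the classification for the quantum operator are new.

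Our setting differs from ref. [1] in two respects. We impose no infrared cut-off. We also keep the time window fixed, whereas the law $k^3P\sim k^4$ of ref. [1] results from tying the smearing time to $k^{-1}$. We do not determine the far tails of the distribution or the rate of convergence in (1.3).

In sect. 2 we write $\rho_L$ as an operator in Fock space. In sect. 3 we prove the general inequality. In sect. 4 we compute the second and third moments for large $L$, and in sect. 5 we derive the limiting distributions.

## 2. Smeared Energy Density in Fock Space

The metric is $ds^2=dt^2-a^2d\vec x^{\,2}$ with $a=e^t$, and

$$
\rho=\tfrac12\big[\dot\Phi^2+a^{-2}(\nabla\Phi)^2+m^2\Phi^2\big].
$$

We abbreviate $\int_k=\int d^3k/(2\pi)^3$. The letter $C$ denotes constants independent of $L$ and of the momenta.

The *mode expansion* is $\Phi=\int_k(a_ku_ke^{i\vec k\vec x}+\text{h.c.})$, with

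$$
u_k(t)=\frac{e^{i\vartheta}}{\sqrt\pi}\,a^{-3/2}K_\nu(-ik/a),\qquad \vartheta=-\frac\pi2\,\mathrm{Re}\,\nu . \tag{2.1}
$$

The Bunch–Davies state $\Omega$ is annihilated by all $a_k$. The five linear fields whose squares make up $\rho$ have the mode functions

$$
w(t,\vec k)=\big(\dot u_k,\; i\vec k\,u_k/a,\; m\,u_k\big)\in\mathbb C^5 .
$$

For $m=0$ only derivatives of $\Phi$ occur, so there is no infrared divergence.

Inserting the modes into (1.1), we find for $A=L^3\rho_L$

$$
A=\int_k\!\int_{k'}h(\vec k,\vec k')\,a_k^\dagger a_{k'}+\frac12\int_k\!\int_{k'}\big[B(\vec k,\vec k')\,a_k^\dagger a_{k'}^\dagger+\text{h.c.}\big]. \tag{2.2}
$$

With $\hat g(\vec q)=\int d^3x\,g\,e^{-i\vec q\vec x}$ and $G_L(\vec q)=L^3\hat g(L\vec q)$, the kernels are

$$
\begin{aligned}
h(\vec k,\vec k')&=G_L(\vec k-\vec k')\,c(\vec k,\vec k'), & c(\vec k,\vec k')&=\int dt\,f\;\overline{w(t,\vec k)}\cdot w(t,\vec k'),\\
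B(\vec k,\vec k')&=G_L(\vec k+\vec k')\,\overline{b(\vec k,\vec k')}, & b(\vec k,\vec k')&=\int dt\,f\;w(t,\vec k)\cdot w(t,\vec k').
\end{aligned} \tag{2.3}
$$

To state *bounds on the kernels* we define an infrared exponent $p$:

- $p=1/2$ for $m=0$;
- $p=\nu$ for $0<m^2\le2$;
- $p$ is any number in $(\mathrm{Re}\,\nu,1/2)$ for $m^2>2$.

Put $v(k)=k^{-p}(1+k)^{p+1/2}$. The standard expansions of $K_\nu$ at small and large argument give $|\partial_t^j(e^{-ik/a}w)|\le C_j\,v(k)$ on the support of $f$, for every $j\ge0$. The integrand of $b$ contains the phase $e^{i(k+k')/a}$, which is nowhere stationary. Repeated integration by parts therefore gives, for every $M$,

$$
|b(\vec k,\vec k')|\le C_M\,\frac{v(k)v(k')}{(1+k+k')^{M}},\qquad |c(\vec k,\vec k')|\le C\,v(k)v(k'). \tag{2.4}
$$

We also need the *infrared limit* $k,k'\to0$. For $m=0$ the gradient components of $w$ dominate, and $u_k\simeq(2k^3)^{-1/2}$. Hence

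$$
\sqrt{kk'}\,b(\vec k,-\vec k'),\ \ \sqrt{kk'}\,c(\vec k,\vec k')\;=\;\alpha\,\frac{\vec k\cdot\vec k'}{kk'}+o(1),\qquad \alpha=\frac12\int dt\,f\,e^{-2t}. \tag{2.5}
$$

For $0<m^2<9/4$ we have $u_k\simeq 2^{\nu-1}\pi^{-1/2}\Gamma(\nu)\,k^{-\nu}a^{-\Delta}$ and $\dot u_k\simeq-\Delta u_k$. Since $\Delta^2+m^2=3\Delta$,

$$
(kk')^\nu b\to\alpha,\qquad (kk')^\nu c\to\alpha,\qquad \alpha=\frac{3\Delta\,4^{\nu-1}\Gamma(\nu)^2}{\pi}\int dt\,f\,e^{-2\Delta t}. \tag{2.6}
$$

In this case $\int_k\alpha k^{-2\nu}e^{i\vec k\vec x}=D\,|\vec x|^{-2\Delta}$, with $D$ as in (1.3).

The *classical positivity* of $\rho$ relates $B$ to $h$. Let $\mathcal D$ be the dense space of one-particle wave functions with $|\psi(\vec k)|\le C_Mk^{-p}(1+k)^{-M}$ for all $M$. By (2.4) and $2p<3$, the kernel $h$ maps $\mathcal D$ into itself, and $B$ and $hB$ are Hilbert–Schmidt kernels. For $\psi\in\mathcal D$ put $\Psi(t,\vec x)=\int_kw\,\psi\,e^{i\vec k\vec x}\in\mathbb C^5$. Then

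$$
\langle\psi,h\psi\rangle=\int dt\,d^3x\,f\,g(\vec x/L)\;\overline\Psi\cdot\Psi,\qquad
\langle B,\psi\otimes\psi\rangle=\int dt\,d^3x\,f\,g(\vec x/L)\;\Psi\cdot\Psi ,
$$

and therefore

$$
|\langle B,\psi\otimes\psi\rangle|\le\langle\psi,h\psi\rangle . \tag{2.7}
$$

We let $h$ denote the Friedrichs extension. Then (2.7) holds by continuity on the whole form domain of $h$.

If $h$ is self-adjoint and $B$ is Hilbert–Schmidt, the operator (2.2) is essentially self-adjoint on the finite-particle vectors in the domain of its first term [12]. The *probability distribution* of $A$ is its spectral measure in the state $\Omega$. It is determined by the characteristic function $\chi(s)=\langle\Omega,e^{isA}\Omega\rangle$.

## 3. Characteristic Function of a Quadratic Operator

In this section $A$ is any operator of the form (2.2) over a separable one-particle space, with $h$ self-adjoint and $B$ symmetric and Hilbert–Schmidt. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_r$ for the Schatten norms. We also regard $B$ as a two-particle wave function, on which $K=h\otimes1+1\otimes h$ acts.

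We first record a *continuity property*:

$$
\|B_n-B\|_2\to0,\quad e^{ish_n}\to e^{ish}\ \text{strongly for all }s\quad\Longrightarrow\quad e^{isA_n}\to e^{isA}\ \text{strongly}. \tag{3.1}
$$

To see this, expand $e^{isA}$ in the Dyson series for the pair term. In the interaction picture this term has the kernel $e^{-iuK}B$, and its norm on vectors with at most $N$ particles is at most $(N+2)\|B\|_2$. On such vectors the $r$-th term of the series is bounded by $(|s|\,\|B\|_2)^r\prod_{j=1}^r(N+2j)/r!$. This is summable for $2|s|\,\|B\|_2<1$, and each term converges as $n\to\infty$. Thus (3.1) holds for small $s$, and by the group law for all $s$.

Next we derive an *exact equation for $\chi$* when there are finitely many modes. Then $e^{isA}\Omega$ is a squeezed state [12],

$$
e^{isA}\Omega=\chi(s)\,\exp\big(\tfrac12a^\dagger Z(s)a^\dagger\big)\,\Omega,\qquad Z=Z^T,\qquad \|Z\|<1 .
$$

On this vector $a$ acts as $Za^\dagger$. Differentiating in $s$ and comparing coefficients gives

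$$
(\log\chi)'=\tfrac i2\,\mathrm{Tr}\,B^*Z,\qquad Z'=i\,(B+hZ+Zh^T+ZB^*Z),\qquad Z(0)=0. \tag{3.2}
$$

The second equation is equivalent to

$$
Z(s)=i\int_0^sdu\;e^{i(s-u)K}\big[B+Z(u)B^*Z(u)\big]. \tag{3.3}
$$

Here $e^{iuK}Y=e^{iuh}Ye^{iuh^T}$ preserves all Schatten norms. Since $\|Z\|<1$, it follows that

$$
\|Z(s)\|_r\le2|s|\,\|B\|_r . \tag{3.4}
$$

We insert (3.3) into the first equation of (3.2) and obtain $\log\chi=\Lambda+R$, where

$$
\begin{aligned}
\Lambda(s)&=-\frac12\int_0^sdu\,(s-u)\,\langle B,e^{iuK}B\rangle,\\
R(s)&=-\frac12\int_0^sds'\int_0^{s'}du\;\big\langle B,\;e^{i(s'-u)K}[Z(u)B^*Z(u)]\big\rangle .
\end{aligned}
$$

By Hölder's inequality and (3.4), the scalar product in $R$ is bounded by $\|B\|_3^2\|Z\|_3\|Z\|\le2|u|\,\|B\|_3^3$. It is also bounded by $\|B\|_4^2\|Z\|_4^2\le4u^2\|B\|_4^4$. Hence, for all real $s$,

$$
|\log\chi(s)-\Lambda(s)|\le\tfrac16\min\big(\|B\|_3^3\,|s|^3,\ \|B\|_4^4\,s^4\big). \tag{3.5}
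$$

For *infinitely many modes* we choose finite-rank $h_n$ and $B_n$ which converge as in (3.1). They are obtained by truncating the spectrum of $h$ and compressing to finite-dimensional subspaces. Then $\Lambda_n$ and the Schatten norms converge, and $\chi_n\to\chi$ locally uniformly. By (3.5) the $\log\chi_n$ are locally bounded, so $\chi$ has no zeros. Thus (3.5) holds in general, with the continuous branch of the logarithm.

We now use *positivity*. Assume (2.7), $B\neq0$ and $\|hB\|_2<\infty$. Let $\mu$ be one half of the spectral measure of $K$ in the vector $B$. It is supported on $[0,\infty)$. Since $A\Omega=\frac12a^\dagger Ba^\dagger\Omega$ is a two-particle vector,

$$
\begin{gathered}
\sigma^2:=\langle A^2\rangle=\int d\mu=\tfrac12\|B\|_2^2,\qquad
\kappa:=\langle A^3\rangle=\int\lambda\,d\mu=\langle B,hB\rangle,\\
\int\lambda^2d\mu\le2\|hB\|_2^2 .
\end{gathered} \tag{3.6}
$$

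Taylor's formula for $e^{iu\lambda}$ gives

$$
\big|\Lambda+\tfrac12\sigma^2s^2\big|\le\tfrac16\kappa|s|^3,\qquad
\big|\Lambda+\tfrac12\sigma^2s^2+\tfrac i6\kappa s^3\big|\le\tfrac1{12}\|hB\|_2^2\,s^4 .
$$

A symmetric Hilbert–Schmidt kernel has a Takagi decomposition $B=\sum_j\beta_j\,e_j\otimes e_j$, with $\beta_j>0$ and orthonormal $e_j$. Eq. (2.7) says that $\beta_j\le\langle e_j,he_j\rangle$. Therefore

$$
\|B\|_3^3\le\sum_j\beta_j^2\langle e_j,he_j\rangle=\kappa,\qquad
\|B\|_4^4\le\sum_j\beta_j^2\|he_j\|^2=\|hB\|_2^2 .
$$

Combining these bounds with (3.5), we obtain for all real $s$

$$
\big|\log\chi(s)+\tfrac12\sigma^2s^2\big|\le\tfrac13\,\kappa\,|s|^3, \tag{3.7}
$$

$$
\big|\log\chi(s)+\tfrac12\sigma^2s^2+\tfrac i6\kappa s^3\big|\le\tfrac14\,\|hB\|_2^2\,s^4 . \tag{3.8}
$$

Finally let $F(x)=\mathrm{Prob}(A\le x\sigma)$ and $\gamma=\kappa/\sigma^3$. Esseen's smoothing inequality [13] states that, for any $T>0$,

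$$
\sup_x|F-\mathcal N|\le\frac1\pi\int_{-T}^T\frac{ds}{|s|}\,\big|\chi(s/\sigma)-e^{-s^2/2}\big|+\frac{24}{\pi\sqrt{2\pi}\,T}.
$$

We take $T=1/\gamma$. By (3.7) and $|e^z-1|\le|z|e^{|z|}$, the integrand is at most $\frac13\gamma s^2e^{-s^2/6}$. This gives the *general inequality*

$$
\sup_x|F(x)-\mathcal N(x)|\le\Big(\sqrt{\frac6\pi}+\frac{24}{\pi\sqrt{2\pi}}\Big)\gamma<\frac92\,\gamma . \tag{3.9}
$$

It holds for every operator (2.2) which satisfies (2.7) and $0<\|B\|_2$, $\|hB\|_2<\infty$. In particular it proves (1.2).

## 4. Moments on Super-Horizon Scales

By (2.3) and (3.6), the quantities $2\sigma^2$, $\kappa$ and $\|hB\|_2^2$ are *cyclic integrals*

$$
I_L=\int_{k_1}\!\!\cdots\!\int_{k_r}\;\prod_{i=1}^rG_L(\vec k_{i+1}-\vec k_i)\;W(\vec k_1,\dots,\vec k_r),\qquad \vec k_{r+1}=\vec k_1, \tag{4.1}
$$

with $r=2,3,4$, respectively. The functions $W$ are as follows:

- for $r=2$, $W=|b(\vec k_1,-\vec k_2)|^2$;
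- for $r=3$, $W=b(\vec k_1,-\vec k_2)\,\overline{b(\vec k_3,-\vec k_2)}\,c(\vec k_1,\vec k_3)$;
- for $r=4$, $W$ has two factors of type $b$ and two of type $c$, and we call $\vec k_1$ the momentum shared by the first two.

In all cases $W$ is continuous for non-zero momenta, and $|W|\le C_M(1+k_1)^{-M}\prod_iv(k_i)^2$ for every $M$. Such integrals resemble traces of products of Toeplitz matrices [14]. We derive their asymptotics directly.

Rescale $\vec k_i\to\vec k_i/L$ and write $\vec k=\vec k_1$. Then $I_L=\int_kE_L(\vec k)$, where

$$
E_L(\vec k)=\int_{k_2}\!\!\cdots\!\int_{k_r}\Theta\;W(\vec k_1/L,\dots,\vec k_r/L),\qquad \Theta=\prod_i\hat g(\vec k_{i+1}-\vec k_i).
$$

The factor $\Theta$ is a Schwartz function of the differences $\vec q_i=\vec k_i-\vec k$, and its integral is $g_r:=\int d^3x\,g^r$. For $L\ge1$ and large $M$ we have

$$
v(k_i/L)^2\le (L/k_i)^{2p}\,(1+k/L)^{2p+1}(1+q_i)^{2p+1},\qquad
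\int_{k_i}\frac{k_i^{-2p}}{(1+q_i)^{M}}\le\frac C{(1+k)^{2p}} .
$$

Consequently

$$
|E_L(\vec k)|\le C\,L^{2pr}\,k^{-2p}\,(1+k)^{-2p(r-1)}\,(1+k/L)^{-4}. \tag{4.2}
$$

The part of the integral in which some $q_i>\sqrt k$ obeys (4.2) with an arbitrary additional power of $(1+k)^{-1}$. There are three cases.

(a) *$2pr<3$.* Put $\vec k=L\vec y$. For fixed $\vec y\ne0$, continuity of $W$ gives $E_L(L\vec y)\to g_rW(\vec y,\dots,\vec y)$. Eq. (4.2) provides the integrable majorant $Cy^{-2pr}(1+y)^{-4}$. Hence

$$
I_L/L^3\to g_r\int_yW(\vec y,\dots,\vec y).
$$

(b) *$2pr=3$.* Suppose that $k_1^3W\to W_*$ when $k_1\to0$ and all $|\vec k_i-\vec k_1|/k_1\to0$. Then $L^{-3}k^3E_L(\vec k)\to g_rW_*$ as $k\to\infty$ with $k/L\to0$. For fixed large $\ell$, the regions $k<\ell$ and $k>L/\ell$ contribute $O(L^3\log\ell)$ by (4.2). Letting first $L$ and then $\ell$ tend to infinity, we get

$$
I_L/(L^3\log L)\to g_rW_*/2\pi^2 .
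$$

(c) *$2pr>3$.* Suppose that $W\prod_ik_i^{2p}\to W_*$ when all $k_i\to0$. The estimates leading to (4.2) give an $L$-independent integrable majorant for $L^{-2pr}\Theta W$ in all variables. Hence

$$
I_L/L^{2pr}\to W_*\int_{k_1}\!\!\cdots\!\int_{k_r}\Theta\,\prod_ik_i^{-2p}.
$$

For $r=2,3$, eqs. (2.5) and (2.6) verify the hypotheses in (b) and (c), with $W_*=\alpha^r$. In position space the limit in (c) equals $D^rJ_r$, where

$$
J_r=\int\prod_{i=1}^r\frac{d^3x_i\;g(\vec x_i)}{|\vec x_i-\vec x_{i+1}|^{2\Delta}}>0,\qquad \vec x_{r+1}=\vec x_1 .
$$

The borderline $2pr=3$ lies at $m^2=27/16$ for $r=2$. For $r=3$ it lies at $m^2=2$ and at $m=0$.

We thus obtain for the *variance*

$$
\sigma_L^2\simeq\begin{cases}
\frac12D^2J_2\;L^{-4\Delta}, & 0<m^2<27/16,\\[2pt]
(g_2\alpha^2/4\pi^2)\;L^{-3}\log L, & m^2=27/16,\\[2pt]
g_2P\;L^{-3}, & m=0\ \text{ or }\ m^2>27/16,
\end{cases} \tag{4.3}
$$

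and for the *third moment*

$$
\langle\rho_L^3\rangle\simeq\begin{cases}
D^3J_3\;L^{-6\Delta}, & 0<m^2<2,\\[2pt]
(g_3\alpha^3/2\pi^2)\;L^{-6}\log L, & m=0\ \text{ or }\ m^2=2,\\[2pt]
g_3Q\;L^{-6}, & m^2>2 .
\end{cases} \tag{4.4}
$$

Here $\simeq$ means that the ratio tends to one, and

$$
P=\frac12\int_k|b(\vec k,-\vec k)|^2,\qquad Q=\int_k|b(\vec k,-\vec k)|^2\,c(\vec k,\vec k).
$$

For $r=4$ we need only the upper bound that follows from (4.2),

$$
\|hB\|_2^2=O\big(L^3\log L+L^{8p}\big). \tag{4.5}
$$

The constant $P$ is the *power spectrum at zero wave number* of the time-averaged energy density. We now evaluate it, which will also show that $P$ and $Q$ are not zero. With $\theta=y\,d/dy$, eq. (2.1) gives

$$
b(\vec k,-\vec k)=\frac{e^{2i\vartheta}}\pi\int dt\,f\,a^{-3}\,Y(-ik/a),\qquad
Y(y)=\big[(\theta+\tfrac32)K_\nu(y)\big]^2+(m^2-y^2)K_\nu(y)^2 .
$$

Bessel's equation $\theta^2K_\nu=(y^2+\nu^2)K_\nu$ turns this into

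$$
Y=\big[\tfrac12\theta^2+\tfrac32\theta+2m^2-2y^2\big]K_\nu^2 .
$$

For $\mathrm{Re}\,z>2\,\mathrm{Re}\,\nu$ one has [15]

$$
\mathcal M(z):=\int_0^\infty dy\,y^{z-1}K_\nu(y)^2=\frac{\sqrt\pi}{4}\,\frac{\Gamma(\frac z2)\,\Gamma(\frac z2+\nu)\,\Gamma(\frac z2-\nu)}{\Gamma(\frac{z+1}2)}, \tag{4.6}
$$

so that $\mathcal M(z+2)=\mathcal M(z)\,z(z^2-4\nu^2)/[4(z+1)]$. Under the integral $\theta$ becomes $-z$, and we find

$$
\int_0^\infty dy\,y^{z-1}Y(y)=\frac{2m^2+z(3-z)}{z+1}\;\mathcal M(z). \tag{4.7}
$$

For $m^2>27/16$ this holds on the line $\mathrm{Re}\,z=3/2$. For $m=0$ we have $Y=-\frac\pi2(2+y^{-1})e^{-2y}$. Both sides of (4.7) then equal $-\pi z\,2^{-z}\Gamma(z-1)$, so the formula holds on that line as well.

We apply Plancherel's theorem to the Mellin transform of $b(\vec k,-\vec k)$ at $z=\frac32-i\omega$. The function $b$ is analytic in the quadrant $0\le\arg k\le\pi/2$, and the integration by parts leading to (2.4) is uniform there. We may therefore rotate the $k$-integral to the imaginary axis. This produces the factor $|e^{i\pi z/2}|^2=e^{\pi\omega}$. The result is

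$$
P=\int\frac{d\omega}{2\pi}\;S(\omega)\,\Big|\int dt\,f(t)\,e^{-3t/2-i\omega t}\Big|^2, \tag{4.8}
$$

$$
S(\omega)=\frac{e^{\pi\omega}}{64\pi^3}\;\frac{(\omega^2+2m^2+\frac94)^2}{\omega^2+\frac{25}4}\;
\left|\frac{\Gamma(\frac34+\frac{i\omega}2)\,\Gamma(\frac34+\nu+\frac{i\omega}2)\,\Gamma(\frac34-\nu+\frac{i\omega}2)}{\Gamma(\frac54+\frac{i\omega}2)}\right|^2 . \tag{4.9}
$$

For massless scalars this reduces to

$$
S(\omega)=\frac{\omega^2+9/4}{16\pi\,(1+e^{-2\pi\omega})}. \tag{4.10}
$$

Since $S>0$, we have $P>0$. Since $c(\vec k,\vec k)>0$, we also have $Q>0$. Moreover $S(-\omega)=e^{-2\pi\omega}S(\omega)$, which is detailed balance at the Gibbons–Hawking temperature $H/2\pi$. A real classical noise would instead have an even spectrum.

## 5. Probability Distribution on Super-Horizon Scales

We first consider *massless scalars and scalars with $m^2\ge27/16$*, i.e. $p\le3/4$. By (4.3) and (4.4), the skewness $\gamma_L$ has exactly the order listed for $d_L$ in sect. 1. In particular $\gamma_L\to0$. Eq. (3.9) therefore proves the Gaussian limit and the upper bounds on $d_L$.

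For the lower bounds we use (3.8). For $A=L^3\rho_L$, eqs. (4.3) and (4.4) give

$$
\sigma\kappa\ge C^{-1}\big(L^{9/2}+L^{3/2+6p}\big),
$$

with an additional factor $\sqrt{\log L}$ on the right if $p=3/4$. Comparison with (4.5) shows that $\|hB\|_2^2=o(\sigma\kappa)$, which means $\|hB\|_2^2/\sigma^4=o(\gamma_L)$. Hence, uniformly for bounded $s$,

$$
\frac1{\gamma_L}\int dx\,e^{isx}\,\big(F(x)-\mathcal N(x)\big)
=\frac{i}{s\,\gamma_L}\big[\chi(s/\sigma)-e^{-s^2/2}\big]\;\longrightarrow\;\frac{s^2}6\,e^{-s^2/2}. \tag{5.1}
$$

The functions $(F-\mathcal N)/\gamma_L$ are bounded by $9/2$. Integrable test functions with compactly supported Fourier transform are dense in $L^1(\mathbb R)$. So (5.1) implies

$$
\frac{F(x)-\mathcal N(x)}{\gamma_L}\;\longrightarrow\;\frac{(1-x^2)\,e^{-x^2/2}}{6\sqrt{2\pi}} \tag{5.2}
$$

when integrated against any function in $L^1(\mathbb R)$. The supremum norm is lower semicontinuous under this convergence. We conclude that

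$$
\frac1{6\sqrt{2\pi}}\;\le\;\liminf_{L\to\infty}\frac{d_L}{\gamma_L}\;\le\;\limsup_{L\to\infty}\frac{d_L}{\gamma_L}\;\le\;\frac92 . \tag{5.3}
$$

This proves the five Gaussian rows of the table.

We now consider *scalars with $0<m^2<27/16$*, i.e. $3/4<\nu<3/2$. The dilation $\psi(\vec k)\to L^{-3/2}\psi(\vec k/L)$ is unitary and preserves $\mathcal D$, and its second quantization leaves $\Omega$ fixed. It maps $L^{2\Delta}\rho_L=L^{-2\nu}A$ to an operator of the form (2.2) with kernels

$$
h_L=\hat g(\vec k-\vec k')\,L^{-2\nu}c(\vec k/L,\vec k'/L),\qquad
B_L=\hat g(\vec k+\vec k')\,L^{-2\nu}\,\overline{b(\vec k/L,\vec k'/L)} .
$$

By (2.6) these converge pointwise to $\mathcal T(\vec k,\vec k')$ and $\mathcal T(\vec k,-\vec k')$, where

$$
\mathcal T(\vec k,\vec k')=\alpha\,k^{-\nu}\,\hat g(\vec k-\vec k')\,k'^{-\nu}. \tag{5.4}
$$

This kernel is Hilbert–Schmidt, because $2\nu<3<4\nu$.

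By (2.4), $|B_L(\vec k,\vec k')|\le C|\mathcal T(\vec k,-\vec k')|$. Hence $B_L$ converges in the Hilbert–Schmidt norm. Also $L^{-\nu}v(k/L)\le v(k)$ for $L\ge1$, so dominated convergence gives $h_L\psi\to\mathcal T\psi$ for every $\psi\in\mathcal D$. Since $\mathcal T$ is bounded, $\mathcal D$ is a core for it. Convergence on a core of the limit implies $e^{ish_L}\to e^{is\mathcal T}$ strongly [16]. By (3.1), the distribution of $L^{2\Delta}\rho_L$ converges to that of the operator $A_\infty$ built from the limiting kernels.

It remains to diagonalize $A_\infty$. The operator $\mathcal T$ is real in position space, so its eigenfunctions can be chosen with $e_j(-\vec k)=\overline{e_j(\vec k)}$. If $t_j$ are the eigenvalues, then $\mathcal T(\vec k,-\vec k')=\sum_jt_j\,e_j(\vec k)e_j(\vec k')$. Let $a_j^\dagger$ create a particle in the mode $e_j$. Then

$$
A_\infty=\sum_jt_j\big[a_j^\dagger a_j+\tfrac12(a_j^{\dagger2}+a_j^2)\big]
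=\frac12\sum_jt_j\big[(a_j+a_j^\dagger)^2-1\big], \tag{5.5}
$$

where the sum converges in the sense of (3.1). The operators $X_j=a_j+a_j^\dagger$ commute, and in the state $\Omega$ they are independent standard Gaussians.

We have $\mathcal T=\alpha\,U^*U$ with $U=\sqrt g\;k^{-\nu}$. Its non-zero eigenvalues are those of $\alpha\,UU^*$, whose kernel in position space is $D\sqrt{g(\vec x)}\,|\vec x-\vec y|^{-2\Delta}\sqrt{g(\vec y)}$. Thus $t_j=D\lambda_j$, which proves (1.3). The limit has skewness $2\sqrt2\,J_3/J_2^{3/2}>0$, so $d_L$ stays bounded away from zero. This completes the table.

Finally we compare (1.3) with the *$\chi^2$-distribution*. The cumulant of order $r\ge2$ of $\sum_j\lambda_j(X_j^2-1)$ is $2^{r-1}(r-1)!\sum_j\lambda_j^r$. A shifted and rescaled $\chi^2$-distribution with $n$ degrees of freedom would require $\sum_j\lambda_j^r=n\lambda^r$ for some $\lambda$ and all $r\ge2$. Then $\sum_j\lambda_j^2(\lambda_j-\lambda)^2=0$, so all non-zero eigenvalues would be equal. This is impossible, since the kernel is compact and strictly positive on the infinite-dimensional space of functions supported where $g>0$.

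For $m\to0$, however, the kernel converges in the Hilbert–Schmidt norm to $\sqrt{g(\vec x)g(\vec y)}$, whose only non-zero eigenvalue is 1. At the same time $D\to3/8\pi^2$. Restoring $H$, the law (1.3) tends to that of

$$
\frac{3H^4}{16\pi^2}\,(X^2-1), \tag{5.6}
$$

independently of the windows. Its variance $9H^8/128\pi^4$ is the height of the plateau in eq. (2.24) of ref. [1] when the infrared cut-off is removed.
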